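\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\numberwithin{equation}{section}

\begin{document}
\title[Semi-Markov processes as time-changed Markov processes]{Semi-Markov processes as time-changed Markov processes: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A process is semi-Markov, in the sense of Harlamov, if it has the Markov property at the first exit time from every open set. We settle the question, which goes back to L\'evy, of whether such a process is a time change of a Markov process. For c\`adl\`ag paths in a Polish space, and with no regularity assumption, we represent it by a strong Markov process and the inverse of a Markov additive clock, in the form familiar from limits of continuous time random walks. We give a necessary and sufficient condition for a Markov process with exactly the same succession of states to exist. We also prove that position and age always form a homogeneous Markov process.
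\end{abstract}
\maketitle

\section{Introduction}
We study c\`adl\`ag processes $X$ in a Polish space $E$ whose laws $(\bP_x)_{x\in E}$ satisfy
\begin{equation}\label{eq:SM}
\bP_x\left[X_{\sigma_U+\cdot}\in\,\cdot\ \middle|\ X_{\cdot\wedge\sigma_U}\right]=\bP_{X_{\sigma_U}}\quad\text{on }\{\sigma_U<\infty\},\quad\text{for every open }U\subset E,
\end{equation}
where $\sigma_U$ is the first exit time from $U$. These are the semi-Markov processes of Harlamov \cite{H08}. Our main result is that \eqref{eq:SM} alone implies the representation
\begin{equation}\label{eq:SR}
X_t=\begin{cases}Y_{L_t},&\text{if }S_{L_t}\le t,\\ Y_{L_t-},&\text{if }S_{L_t}>t,\end{cases}
\qquad L_t=\inf\{r\ge0:S_r>t\}.
\end{equation}
Here $Y$ is a possibly killed process in $E$, strong Markov in its natural filtration, $S$ is non-decreasing, and $(Y,S)$ is Markov additive \cite{Cin}.

To read \eqref{eq:SR}, run the space-time Markov process $r\mapsto(t-S_r,Y_r)$ until its first coordinate becomes negative. Then $X_t$ is the last position seen before this happens. For step paths this is the usual description of a continuous time random walk (CTRW), and scaling limits of CTRWs have the same form \cite{MS,ST,ASTT,BT}. That literature starts from $(Y,S)$ and deduces properties of $X$. We go in the opposite direction.\\

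The question of whether a semi-Markov process differs from a Markov process only by its time scale goes back to L\'evy \cite{Lev}. Yackel \cite{Yac} studied it for countable state spaces. For general state spaces the closest result known to us is due to Harlamov \cite{H83}, see also \cite[Chapter 8]{H08}. It assumes a locally compact space, Feller-type conditions on the exit laws ($\lambda$-continuity and $\lambda$-regularity), strong continuity of the resolvent, and continuity and growth conditions on a characteristic operator. His criterion for $X$ itself to be Markov \cite{H80} also requires regularity. In a related line of work, Knight and Orey \cite{KO} and Shih \cite{Sh71,Sh84} construct Hunt or right processes with prescribed hitting distributions. This needs regularity which \eqref{eq:SM} does not provide (Example \ref{ex:sharp}-(i)). Finally, the theory of regenerative systems \cite{Jac,Mai75,Mai77} produces Markov additive processes, but it postulates regeneration at \emph{all} stopping times in a random set. From that theory we borrow two devices: compensating a raw measure to obtain a local time, and replacing the atoms of the local time by exponential variables.\\

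Our contribution is an answer that needs no hypothesis beyond \eqref{eq:SM}. The key step is Theorem \ref{thm:reg}: the Markov property extends automatically from exit times to every natural stopping time at which the path is not constant on the left. A martingale estimate replaces the continuity of $x\mapsto\bP_x$ in its proof. Theorem \ref{thm:main} then gives \eqref{eq:SR}. Corollary \ref{cor:levy} answers the strict form of the question: a Markov process with exactly the same succession of states exists if and only if condition (H1) below holds. This is always so for continuous paths which never stop for good, and it fails for a coupled CTRW limit. Theorem \ref{thm:right} shows that $Y$ is a right process under additional regularity. In view of \cite{Sh84}, we do not claim the bare existence of a right process in that case as new. Lastly, Theorem \ref{thm:age} shows that \eqref{eq:SM} makes position and age a Markov pair, which is the semi-Markov property of \cite{GS}. This was known for step processes \cite[Proposition 3.4]{H08}, see \cite[Section 2]{BT}, and a version for CTRW limits is in \cite{MS}.\\

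Section \ref{sec:not} fixes notation and assumptions. Section \ref{sec:reg} proves Theorem \ref{thm:reg}, Section \ref{sec:clock} builds the clock, Section \ref{sec:rep} proves the representation, and Section \ref{sec:age} treats the age.

\section{Notation and iterated exit times}\label{sec:not}
Fix a metric on $E$ and a dense sequence $(x_n)$, and put $\phi_n=e^{-\operatorname{dist}(\cdot,x_n)}$. If $y\ne z$, then $\phi_n(y)>\phi_n(z)$ for some $n$. Let $\Omega$ be the space of c\`adl\`ag paths $[0,\infty)\to E$, with coordinate process $X$, natural filtration $(\mathcal F^0_t)$ and shifts $\theta_t$. We write $\omega^t=\omega(\cdot\wedge t)$, and $\omega^{t-}$ for the path equal to $\omega$ on $[0,t)$ and to $\omega(t-)$ afterwards. Throughout, $(\bP_x)$ is a Borel probability kernel from $E$ to $\Omega$ with $\bP_x[X_0=x]=1$, and a.s.\ means $\bP_x$-a.s.\ for every $x$.

When $x$ is fixed, $(\mathcal F_t)$ is the usual $\bP_x$-augmentation of $(\mathcal F^0_t)$. Stopping times, predictability and projections refer to $(\mathcal F_t)$. Stopping times of $(\mathcal F^0_t)$ are called \emph{natural}. They satisfy Galmarino's test
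\begin{equation}\label{eq:gal}
\omega'=\omega\text{ on }[0,T(\omega)]\quad\Longrightarrow\quad T(\omega')=T(\omega).
\end{equation}
A process is \emph{admissible} if it is indistinguishable from $(t,\omega)\mapsto G(t,\omega^t)$ for a Borel function $G$. A random set is admissible if its indicator is. We use the general theory of processes \cite{DM}, and in particular the following facts.
\begin{description}
\item[(F1)] On $(0,\infty)$, the predictable processes are, up to indistinguishability, those of the form $G(t,\omega^{t-})$ with $G$ Borel \cite[IV.97 and Appendix I]{DM}.
\item[(F2)] A predictable set with a.s.\ countable sections is a.s.\ a countable union of graphs of predictable times \cite[VI.T33]{Del}.
\item[(F3)] Let $\eta$ be a random measure on $(0,\infty)$, not necessarily adapted, with $\eta((0,t])$ bounded for each $t$. If $\eta$ charges no predictable time, then its dual predictable projection $A$ is continuous, and $A_t$ is the $L^1$ limit of $\sum_i\bE_x[\eta((t_i,t_{i+1}])|\mathcal F_{t_i}]$ along the dyadic partitions of $[0,t]$ \cite[VI.76, VII.21]{DM}.
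\end{description}

\subsection{Arrival times}
\begin{definition}
The set of \emph{arrival times} of a path is
\[
M=\{t\ge0: X\text{ is non-constant on }[s,t]\text{ for every }s\in[0,t)\}.
\]
We write $M^-$ for the set of limits of strictly increasing sequences in $M$, and $\Delta$ for the set of jump times. We also put
\[
R=\inf\{t:X_t\ne X_0\},\qquad\Omega_*=\{R=\infty\}\cup\{R<\infty,\ X_R\neq X_0\}.
\]
\end{definition}
Thus $\Omega_*$ consists of the paths whose first move, if there is one, is a jump. The following facts are elementary. We have $M=\{0\}\cup M^-\cup\Delta$, the set $M$ is admissible, and $M^-$ is predictable. The maximum $g_t=\max(M\cap[0,t])$ exists, and $X$ is constant on $[g_t,t]$. Finally $d_t:=t+R\circ\theta_t=\inf(M\cap(t,\infty))$, and
\begin{equation}\label{eq:star}
\theta_t\omega\in\Omega_*\quad\Longleftrightarrow\quad M\cap(t,\infty)\text{ is empty or has a least element.}
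\end{equation}

\subsection{Assumptions}
A stopping time $T$ is \emph{regenerative} under $\bP_x$ if, on $\{T<\infty\}$, the conditional law of $\theta_T\omega$ given $(T,\omega^T)$ is $\bP_{X_T}$. The exit time $\sigma_U=\inf\{t\ge0:X_t\notin U\}$ is universally measurable and satisfies \eqref{eq:gal}, so it is a stopping time. Our standing assumption is \eqref{eq:SM}.
\begin{description}
\item[(H0)] For every open $U$, the time $\sigma_U$ is regenerative under every $\bP_x$.
\end{description}
The next three conditions are used only where stated. Put $\pi_Uf(y)=\bE_y[f(X_{\sigma_U});\sigma_U<\infty]$.
\begin{description}
\item[(H1)] Almost surely, $\bP_{X_t}[\Omega_*]>0$ for every $t$ such that $\theta_t\omega\in\Omega_*$.
\item[(H2)] $\bP_x[T\in M^-\cap\Delta]=0$ for every $x$ and every predictable time $T$.
\item[(H2')] Condition (H2) holds, and for every open $U$ and bounded continuous $f$, a.s.\ the map $t\mapsto\pi_Uf(X_t)$ is right-continuous at each $t$ with $X_t\in U$.
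\end{description}
Condition (H2) holds for continuous paths and for step paths. The second part of (H2') holds if each $\pi_Uf$ is continuous in $U$.

\subsection{Iterated exit times}
Let $\mathcal T$ be the smallest class of random times which contains $0$ and is closed under the operations
\[
T\mapsto T+\sum_i\one_{E_i}(X_T)\,\sigma_{U_i}\circ\theta_T,
\]
where $(E_i)$ is a countable Borel partition of $E$ and the $U_i$ are open. By induction, each $T\in\mathcal T$ is universally measurable, satisfies \eqref{eq:gal}, takes values in $M\cup\{\infty\}$, and is regenerative under every $\bP_x$. For the last point, condition first at $T$ and then apply (H0) to the shifted path. A \emph{$\mathcal T$-set} is the random set of finite values of countably many members of $\mathcal T$.

For $k\ge1$, let $U_{k,i}$ be the open ball of radius $2/k$ about $x_i$. Choose a Borel partition $(E_{k,i})_i$ of $E$ with $E_{k,i}$ contained in the ball of radius $1/k$ about $x_i$. Iterating the corresponding operation from $0$ gives times $\tau^k_n\in\mathcal T$, $n\ge0$. Successive positions are at least $1/k$ apart, so $\tau^k_n\to\infty$ as $n\to\infty$. The oscillation of $X$ on $[\tau^k_n,\tau^k_{n+1})$ is at most $4/k$. Hence
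\begin{equation}\label{eq:skel}
\{\tau^k_n\}_{k,n}\text{ contains }\Delta\cup\{0\},\text{ and meets }[t-\epsilon,t]\text{ for all }t\in M,\ \epsilon>0.
\end{equation}

\section{Regeneration at arrival times}\label{sec:reg}
In this section $x$ is fixed. We first approach an arbitrary arrival time by iterated exit times at which the position lies in a prescribed Borel set.

\begin{lemma}\label{lem:cover}
Let $T$ be any random time and let $\Gamma\subset E$ be Borel. There is a $\mathcal T$-set $\Sigma\subset\{t:X_t\in\Gamma\}$ such that, $\bP_x$-a.s.\ on $\{T\in M,\ X_T\in\Gamma\}$, either $T\in\Sigma$ or $T$ is the limit of a strictly increasing sequence in $\Sigma$.
\end{lemma}
\begin{proof}
By inner regularity of the law of $X_T$, there are compact sets $K_j\subset\Gamma$ such that $X_T\in\bigcup_jK_j$ a.s.\ on $\{T<\infty,\ X_T\in\Gamma\}$. Let $\Sigma$ consist of the first entrance times into $K_j$ at or after $\tau^k_n$, for all $j,k,n$. If $X_T\in K_j$ and $\tau^k_n\le T$, this entrance time lies in $[\tau^k_n,T]$. Now use \eqref{eq:skel}.
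\end{proof}

Let $\mathcal Z$ be the countable set of finite products of the variables $\int_0^\infty e^{-ms}\phi_n(X_s)\,ds$, with $m,n\ge1$ integers. It is closed under products and separates the points of $\Omega$, so it determines probability measures on $\Omega$. For $Z\in\mathcal Z$, put $h^Z(y)=\bE_y[Z]$ and let $H^Z$ be the optional projection of $t\mapsto Z\circ\theta_t$. This last process is bounded and continuous. So $H^Z$ is c\`adl\`ag \cite[VI.47]{DM}, and an announcing sequence gives
\begin{equation}\label{eq:pred}
H^Z_{T-}=\bE_x[Z\circ\theta_T|\mathcal F_{T-}]\quad\text{on }\{T<\infty\},\text{ for predictable }T>0.
\end{equation}
The values $H^Z_T$ and $h^Z(X_T)$ may differ for $T\in\mathcal T$, since we assume no zero-one law. However, the differences are square summable.

\begin{lemma}\label{lem:square}
Assume (H0). For $Z\in\mathcal Z$, $u<\infty$ and any $\mathcal T$-set $\Sigma$,
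\[
\bE_x\sum_{t\in\Sigma\cap(0,u]}\left(H^Z_t-h^Z(X_t)\right)^2<\infty.
\]
\end{lemma}
\begin{proof}
Drop the superscripts. We have $Z\circ\theta_t=Z+\int_0^t\dot Z_s\,ds$ with $\dot Z$ bounded and measurable. If ${}^o\dot Z$ is its optional projection, then $H_t-\int_0^t{}^o\dot Z_s\,ds$ is a bounded martingale on $[0,u]$. Therefore $\bE_x\sum_{0<t\le u}(H_t-H_{t-})^2<\infty$.

Let $\Sigma$ be given by $T_1,T_2,\ldots\in\mathcal T$, and put $B_i=\{0<T_i\le u,\ T_i\ne T_j\text{ for all }j<i\}$. By \eqref{eq:gal} and (F1), both $\one_{B_i}$ and $\one_{B_i}H_{T_i-}$ are a.s.\ functions of $(T_i,\omega^{T_i})$. Since $T_i$ is regenerative and $H_{T_i}=\bE_x[Z\circ\theta_{T_i}|\mathcal F_{T_i}]$, the conditional expectation of $H_{T_i}$ given $(T_i,\omega^{T_i})$ is $h(X_{T_i})$. Conditional expectation minimises the mean square error, so
\[
\bE_x\left[(H_{T_i}-h(X_{T_i}))^2;B_i\right]\le\bE_x\left[(H_{T_i}-H_{T_i-})^2;B_i\right].
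\]
Sum over $i$.
\end{proof}

\begin{theorem}\label{thm:reg}
Assume (H0), and let $D\subset M$ be admissible with $\bP_x$-a.s.\ countable sections. Then $D$ is $\bP_x$-a.s.\ a countable disjoint union of graphs of regenerative stopping times. Hence, for admissible $G\ge0$ and Borel $Z\ge0$,
\begin{equation}\label{eq:sum}
\bE_x\sum_{t\in D}G_t\,Z\circ\theta_t=\bE_x\sum_{t\in D}G_t\,\bE_{X_t}[Z].
\end{equation}
In particular, a random time whose graph is an admissible subset of $M$ is a regenerative stopping time.
\end{theorem}
\begin{proof}
\emph{Step 1)} By \eqref{eq:skel}, $D\cap(\Delta\cup\{0\})$ lies in a $\mathcal T$-set. Write $\one_D=G'(t,\omega^t)$ with $G'$ Borel. The predictable set $\{t\in M^-:G'(t,\omega^{t-})=1\}$ agrees with $D$ off $\Delta\cup\{0\}$, so it has countable sections. By (F2) it is a countable union of graphs of predictable times. Fix one such time $T$, and let
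\[
B=\{T<\infty,\ H^Z_{T-}=h^Z(X_{T-})\text{ for all }Z\in\mathcal Z\}\in\mathcal F_{T-}.
\]

\emph{Step 2)} By \eqref{eq:pred}, on $B$ the conditional law of $\theta_T\omega$ given $\mathcal F_{T-}$ is $\bP_{X_{T-}}$. In particular $X_T=X_{T-}$ a.s.\ on $B$, so there $(T,\omega^T)=(T,\omega^{T-})$ is $\mathcal F_{T-}$-measurable. Thus the predictable time equal to $T$ on $B$, and to $\infty$ elsewhere, is regenerative.

\emph{Step 3)} Suppose that $T<\infty$, that $T\notin\Delta$ and that $B$ fails. Then for some $Z\in\mathcal Z$ and some compact interval $I$ with rational endpoints,
\[
h^Z(X_T)\in I\quad\text{and}\quad H^Z_{T-}\notin I.
\]
Let $\Sigma$ be given by Lemma \ref{lem:cover} for $\Gamma=\{h^Z\in I\}$. If $t_j\in\Sigma$ increased strictly to $T$, then $H^Z_{t_j}\to H^Z_{T-}\notin I$ while $h^Z(X_{t_j})\in I$. By Lemma \ref{lem:square} this has probability zero. So $T\in\Sigma$ a.s.\ on the event in question. There are only countably many pairs $(Z,I)$.

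\emph{Step 4)} We have covered $D$ by the graphs of regenerative times $T_1,T_2,\ldots$, each of which is in $\mathcal T$ or is predictable and positive. By \eqref{eq:gal} and (F1), the event $\{T_i\in D,\ T_i\ne T_j\text{ for all }j<i\}$ is a.s.\ determined by $(T_i,\omega^{T_i})$. The restriction of $T_i$ to this event is therefore again a regenerative stopping time. These restrictions partition $D$, and summing over them gives \eqref{eq:sum}.
\end{proof}

\begin{corollary}\label{cor:nat}
Assume (H0). For every natural stopping time $T$, the Markov property holds at $T$ on the event $\{T\in M\}$. In particular, if $X$ a.s.\ has no interval of constancy, then it is strong Markov in its natural filtration.
\end{corollary}
\begin{proof}
The graph of $T$ is admissible by \eqref{eq:gal}. Apply Theorem \ref{thm:reg} to its intersection with $M$.
\end{proof}

\section{Construction of the clock}\label{sec:clock}
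We start from a measure on $M$ which may look into the future, and then compensate it.

\subsection{Gauges}
\begin{definition}
A \emph{gauge} consists of a Borel kernel $\kappa$ from $\Omega$ to $(0,\infty)$, which under each $\bP_x$ charges no predictable time, and a Borel function $b\ge0$ on $\Omega$. With $b_t=b\circ\theta_t$, we require the following for every path:
\begin{description}
\item[(G1)] $\kappa$ is carried by $M^-$, and $\kappa(\theta_s\omega,B)=\kappa(\omega,s+B)$ for $s\ge0$ and Borel $B\subset(0,\infty)$;
\item[(G2)] $b>0$ on $\Omega_*$, and $b=0$ on $\{R=0\}$;
\item[(G3)] $\int e^{-t}\kappa(dt)+\sum_{t\in M}e^{-t}b_t\le2$;
\item[(G4)] $\kappa((s,t])+\sum_{u\in M\cap[s,t)}b_u>0$ for all $s<t$ in $M$.
\end{description}
\end{definition}

\begin{example}[First gauge]
As in \cite{Mai75}, take $\kappa(dt)=\one_{M^-}(t)\,dt$ and $b=1-e^{-R}$. Up to a countable set, $[0,\infty)$ is the disjoint union of $M^-$ and the intervals $(t,d_t)$, $t\in M$. So (G4) holds, and the left side of (G3) equals $1$. This is always a gauge.
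\end{example}

The first gauge charges every interval of constancy. The second charges only those which end in a jump or never end.

\begin{lemma}[Second gauge]\label{lem:gauge}
Under (H2) there is a gauge with $\{b>0\}=\Omega_*$.
\end{lemma}
\begin{proof}
For $t\le u$ let $m(t,u)=\sum_{n\ge1}2^{-n}\sup_{s\in[t,u]}\phi_n(X_s)\in[0,1]$. This is non-increasing and right-continuous in $t$. Let $\mu_u$ be the measure on $(0,u]$ with $\mu_u((s,t])=m(s,u)-m(t,u)$, and put
\[
\mu(dt)=\int_0^\infty e^{t-u}\mu_u(dt)\,du.
\]
Then $\int e^{-t}\mu(dt)\le1$, and $\mu$ has the shift property in (G1).

If $X$ is constant on $[s,t]$ then $\mu((s,t])=0$, so $\mu$ is carried by $M^-\cup\Delta$. Otherwise $\phi_n(X_s)>\phi_n(X_v)$ for some $n$ and some $v\in(s,t]$. By right-continuity, $m(s,u)>m(v,u)$ for all $u$ slightly larger than $v$, and so $\mu((s,t])>0$. In the same way,
\[
\mu_u(\{t\})=\sum_n2^{-n}\Big(\phi_n(X_{t-})-\sup_{s\in[t,u]}\phi_n(X_s)\Big)^+
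\]
shows that the atoms of $\mu$ are exactly the points of $\Delta$.

Put $\kappa=\one_{M^-}\mu$, which charges no predictable time by (H2). Put $b=e^{-R}\mu(\{R\})$ if $0<R<\infty$, $b=0$ if $R=0$, and $b=1$ if $R=\infty$. Then $\{b>0\}=\Omega_*$. Each point of $\Delta\setminus M^-$ equals $d_t$ for exactly one earlier $t\in M$, and then $e^{-t}b_t=e^{-d_t}\mu(\{d_t\})$. At most one $t\in M$ has $d_t=\infty$. This gives (G3), and (G4) follows because $\mu((s,t])>0$ for $s<t$ in $M$.
\end{proof}

\subsection{Compensation}
From now on we assume (H0) and fix a gauge. Define
\[
a(y)=\bE_y[b]\in[0,2],\qquad J=\{t\in M:a(X_t)>0\},\qquad\kappa'=\kappa+\sum_{t\in M^-\setminus J}b_t\,\delta_t.
\]
Every $t\in M$ with $b_t>0$ equals $g_q$ for some rational $q$, so $\kappa'$ is a Borel kernel. It satisfies (G1).

\begin{lemma}\label{lem:J}
For every $x$ we have $\bE_x\sum_{t\in J}e^{-t}a(X_t)\le2$. In particular $J$ is a.s.\ countable.
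\end{lemma}
\begin{proof}
For a $\mathcal T$-set $\Sigma$, make its times distinct as in Lemma \ref{lem:square}. Regeneration and (G3) give
\[
c(\Sigma):=\bE_x\sum_{t\in\Sigma}e^{-t}a(X_t)=\bE_x\sum_{t\in\Sigma}e^{-t}b_t\le2.
\]
Countable unions of $\mathcal T$-sets are $\mathcal T$-sets, so some $\Sigma$ maximises $c$. We claim that $J\subset\Sigma$ a.s. If not, the measurable section theorem gives $\epsilon>0$ and a random time $T$ such that, with positive probability, $T\in M\setminus\Sigma$ and $a(X_T)>\epsilon$. Let $\Sigma'$ be given by Lemma \ref{lem:cover} for $\Gamma=\{a>\epsilon\}$. Since $c(\Sigma')\le2$, the set $\Sigma'$ is a.s.\ locally finite. So $T\in\Sigma'$ a.s.\ on the event above. Then $c(\Sigma\cup\Sigma')>c(\Sigma)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:A}
Let $\eta\le\kappa'$ be a Borel kernel satisfying (G1). There is a Borel process $A^\eta$ with continuous non-decreasing paths which is a dual predictable projection of $\eta$ under every $\bP_x$. If $T$ is regenerative under $\bP_x$, then $\bP_x$-a.s.\ on $\{T<\infty\}$
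\begin{equation}\label{eq:add}
A^\eta_{T+u}-A^\eta_T=A^\eta_u\circ\theta_T,\quad u\ge0.
\end{equation}
\end{lemma}
\begin{proof}
For predictable $T$, apply \eqref{eq:sum} with $Z=b$ to the intersection of the graph of $T$ with $M^-\setminus J$. This shows that $\kappa'$, and hence $\eta$, does not charge $T$. So (F3) applies.

Conditional expectations under $\bP_x$ given a countably generated $\sigma$-field have versions which are Borel in $(x,\omega)$, and so do $L^1(\bP_x)$ limits of jointly Borel functions \cite{SY}. This covers conditioning on $\mathcal F_s$, which is the limit of conditioning on $\mathcal F^0_{s+1/n}$, and then the limit in (F3). Substituting $x=X_0$ defines $A^\eta_t$ for rational $t$. We extend it continuously, and set it to zero on the Borel set where there is no continuous non-decreasing extension vanishing at $0$.

For \eqref{eq:add}, put $A'_t=A^\eta_{t-T}\circ\theta_T$ if $t>T$ and $A'_t=0$ otherwise. Under $\bP_y$, the variable $A^\eta_u$ equals $\bE_y[A^\eta_u|\mathcal F^0_u]$ a.s., by (F1). The latter has a version which is Borel in $(y,\omega^u)$. Since $T$ is regenerative, $A^\eta_u\circ\theta_T$ is therefore $\mathcal F_{T+u}$-measurable, and $A'$ is continuous and adapted.

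Let $G_t=G(t,\omega^{t-})\ge0$ with $G$ Borel. For fixed $(T,\omega^T)$, the process $(G_{T+u})_{u>0}$ is a predictable functional of $\theta_T\omega$. Conditioning on $(T,\omega^T)$, and using the defining property of $A^\eta$ under $\bP_{X_T}$, we get
\[
\bE_x\int G_t\,dA'_t=\bE_x\int_{(T,\infty)}G_t\,\eta(dt)=\bE_x\int_{(T,\infty)}G_t\,dA^\eta_t.
\]
Uniqueness of dual predictable projections gives \eqref{eq:add}.
\end{proof}

We write $A=A^{\kappa'}$.

\begin{lemma}\label{lem:good}
There is a Borel set $\Omega_0$, of full measure under every $\bP_x$, on which
\begin{description}
\item[(P1)] $\sum_{t\in J}e^{-t}a(X_t)<\infty$;
\item[(P2)] $dA$ is carried by $M^-$;
\item[(P3)] $\kappa'((s,t])=0$ whenever $A_s=A_t$;
\item[(P4)] $b_t=0$ for all $t\in(\Delta\cup\{0\})\setminus J$.
\end{description}
\end{lemma}
\begin{proof}
Property (P2) holds a.s.\ because the predictable set $M^-$ carries $\kappa'$. The predictable set $\bigcup_n\{t:A_{(t-1/n)\vee0}=A_t\}$ is $dA$-null, hence a.s.\ $\kappa'$-null, and this gives (P3). Property (P4) follows from \eqref{eq:sum}. These are Borel conditions.

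The set where (P1) fails is analytic, and it is null for every $\bP_x$ by Lemma \ref{lem:J}. Being null for every $\bP_x$ is a $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$ property \cite[29.26]{Kec}. By the first reflection theorem \cite[35.10]{Kec}, an analytic set with such a property lies in a Borel set with the same property.
\end{proof}

\section{Stochastic representation}\label{sec:rep}
On $\Omega_0$, each set $\{t\in M:2^{-m}<a(X_t)\le2^{1-m}\}$, $m\ge0$, is locally finite. Let $T_{m,n}$ be its $n$-th point. These are stopping times with admissible graphs, they enumerate $J$, and they are Borel on $\Omega_0$ by the Lusin--Novikov theorem \cite[18.10]{Kec}. Let $\PP_x$ be the product of $\bP_x$ with the law of an array $\xi=(\xi_{m,n})$ of independent standard exponential variables. Write $\xi_t=\xi_{m,n}$ when $t=T_{m,n}$.

\begin{definition}
The \emph{clock} is the left-continuous process
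\[
\Lambda_t=A_t+\sum_{s\in J,\ s<t}a(X_s)\,\xi_s,\qquad\text{and we put }\zeta=\Lambda_\infty.
\]
For $r<\zeta$ define
\[
S_r=\max\{t\in M:\Lambda_t\le r\},\qquad Y_r=X_{S_r}.
\]
For $r\ge\zeta$ put $S_r=\infty$ and $Y_r=\partial$, an isolated cemetery point. Finally let
\[
N=\{t\in M\setminus J:\theta_t\omega\in\Omega_*\}.
\]
\end{definition}
We work on the event of full measure where $\omega\in\Omega_0$, all $\xi_{m,n}>0$, and $\Lambda_t<\infty$ for all $t<\infty$. Note that $S_r=g_u$ with $u=\max\{t:\Lambda_t\le r\}$, so $(Y_r,S_r)$ is Borel in $(r,\omega,\xi)$.

Let $W$ be the space of paths in $E\cup\{\partial\}$ which are c\`adl\`ag in $E$ before their life time and equal to $\partial$ from then on. Its natural filtration is $(\mathcal W_r)$, and $\tau_U$ is the first exit time from $U$. The arrival times of $w\in W$ before its life time form the set $M(w)$.

\begin{lemma}\label{lem:path}
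\begin{enumerate}[(i)]
\item We have $\zeta>0$, $S_0=0$ and $Y\in W$, and \eqref{eq:SR} holds for all $t\ge0$.
\item The map $t\mapsto\Lambda_t$ is an increasing bijection from $M\setminus N$ onto $M(Y)$, with $Y_{\Lambda_t}=X_t$. Before $\zeta$, the process $Y$ has intervals of constancy only at points of $\{a>0\}$.
\item If $X$ is continuous, then $Y$ is continuous on $[0,\zeta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with three observations.

(a) By (G2) and (P4), $N\subset M^-\setminus\Delta$. Moreover, each $t\in M^-$ is the limit of a strictly increasing sequence in $M\setminus N$. Indeed, if $s\in N$ and $s<t$, then $d_s\in\Delta\cap(s,t)$.

(b) For $t\in M$, the infimum of $\Lambda_u$ over $u\in M\cup\{\infty\}$, $u>t$, equals $\Lambda_{t+}$, and it is attained if $\theta_t\omega\in\Omega_*$. This follows from \eqref{eq:star}, because $\Lambda$ is constant on $(t,d_t]$ by (P2) and is continuous at points outside $M$.

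(c) If $s\in M\setminus N$, $t\in M\cup\{\infty\}$ and $s<t$, then $\Lambda_s<\Lambda_t$. For otherwise $J\cap[s,t)=\emptyset$ and $A_s=A_t$. Then $\theta_s\omega\notin\Omega_*$, so by \eqref{eq:star} there are $u<v$ in $M\cap(s,t)$. By (P3) and (P4), $\kappa((u,v])=0$ and $b_w=0$ for all $w\in M\cap[u,v)$. This contradicts (G4).

Let $I_t=\{r:S_r=t\}$ for $t\in M$. By (b) and (c), $I_t=\emptyset$ for $t\in N$, while
\begin{equation}\label{eq:I}
\{\Lambda_t\}\cup[\Lambda_t,\Lambda_{t+})\subset I_t\subset[\Lambda_t,\Lambda_{t+}],\qquad t\in M\setminus N.
\end{equation}

i) Since $0\in M\setminus N$, we get $\zeta>0$ and $S_0=0$. Left limits of $Y$ exist because $S$ is monotone. Let $r'\downarrow r<\zeta$, so that $S_{r'}\downarrow s'\ge S_r$. Every $t\in M$ with $t>S_r$ has $\Lambda_t>r$, and therefore $t>s'$. Hence $g_{s'}=S_r$, and $Y_{r'}\to X_{s'}=Y_r$.

Now fix $t$ and let $g=g_t$. The set $\{r:S_r\le t\}$ is the union of the $I_s$ with $s\le g$, and it is an interval with right endpoint $L_t$. If $g\notin N$, its last piece is $I_g$, on which $Y=X_g=X_t$. If $g\in N$, then by (a) it does not contain $L_t$, and $S_r\uparrow g$ as $r\uparrow L_t$. So $Y_{L_t-}=X_{g-}=X_t$. In both cases \eqref{eq:SR} holds.

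ii) Suppose that $Y$ is constant on $[r,r']\subset[0,\zeta)$. By \eqref{eq:I}, $X$ takes this same value on $(M\setminus N)\cap[S_r,S_{r'}]$, and by (a) on all of $M\cap[S_r,S_{r'}]$. So $X$ is constant on $[S_r,S_{r'}]$, which forces $S_r=S_{r'}$. Thus $Y$ and $S$ have the same intervals of constancy, and both claims follow from \eqref{eq:I}.

iii) Here $M=M^-\cup\{0\}$, so $S$ is left-continuous on $(0,\zeta)$ by (a) and \eqref{eq:I}.
\end{proof}

\begin{theorem}\label{thm:main}
Assume (H0). For any gauge, the law of $(Y,S)$ under $\PP_x$ is Borel in $x$, and \eqref{eq:SR} holds a.s. Moreover:
\begin{enumerate}[(i)]
\item Let $\rho=\rho(Y)$, where $\rho$ is a stopping time of $(\mathcal W_r)$ or the first exit time from an open subset of $E$. For every bounded measurable functional $F$ of $\big(\rho,(Y_{r\wedge\rho},S_{r\wedge\rho})_{r\ge0}\big)$ and every bounded measurable $\Phi$,
\begin{equation}\label{eq:MAP}
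\EE_x\left[F\,\Phi(Y_{\rho+\cdot},S_{\rho+\cdot}-S_\rho);\rho<\zeta\right]=\EE_x\left[F\,\EE_{Y_\rho}[\Phi(Y,S)];\rho<\zeta\right].
\end{equation}
So $(Y,S)$ is Markov additive, and $Y$ is strong Markov in its natural filtration.
\item For the first gauge, $\zeta=\infty$ a.s.\ on the event that $X$ is not eventually constant.
\item Under (H2), for the second gauge, $Y$ has intervals of constancy before $\zeta$ only at points $y$ with $\bP_y[\Omega_*]>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertions and (iii) follow from the construction and Lemmas \ref{lem:gauge} and \ref{lem:path}.

i) Put $T=S_\rho$, which is finite exactly when $\rho<\zeta$. For $t\ge0$ define the frozen path
\[
(Y^{[t]}_r,S^{[t]}_r)=\begin{cases}(Y_r,S_r),&r<\Lambda_t,\\(X_t,t),&r\ge\Lambda_t.\end{cases}
\]
Then $Y^{[t]}\in W$. For fixed $\omega$, the frozen path depends only on $(\xi_s)_{s<t}$. For fixed $\xi$ and $r$ it is an admissible process in $t$. Indeed, $\one_{\{r<\Lambda_t\}}$ is left-continuous and adapted, and $(Y_r,S_r)$ is $\mathcal F_t$-measurable on $\{r<\Lambda_t\}$.

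\emph{Step 1) For almost every $\xi$, the time $T$ is regenerative under $\bP_x$.} First let $\rho$ be a stopping time of $(\mathcal W_r)$. Put $\rho_t=\rho(Y^{[t]})$ and
\[
D=\{t\in M:\rho_t=\Lambda_t\ \text{ or }\ \Lambda_t<\rho_t<\Lambda_{t+}\}.
\]
For fixed $\xi$ this set is admissible. If $t\in D\setminus N$, then $Y=Y^{[t]}$ on $[0,\rho_t]$ by \eqref{eq:I}. Galmarino's test gives $\rho=\rho_t$, and so $T=t$. Hence $D\subset N\cup\{T\}$ is countable. Applying \eqref{eq:sum} to $D\setminus J$ with $Z=b$ shows that $D\cap N=\emptyset$ a.s.

Conversely, if $T<\infty$, then $Y=Y^{[T]}$ on $[0,\rho]$, so $\rho_T=\rho\in[\Lambda_T,\Lambda_{T+}]$. Given $\omega$ and $t\in J$, the variable $\xi_t$ is independent of $(\rho_t,\Lambda_t)$. So a.s.\ $\rho_t\neq\Lambda_{t+}$ for all $t\in J$, and thus $T\in D$. We conclude that $D$ is a.s.\ the graph of $T$, and Theorem \ref{thm:reg} applies.

Now let $\rho=\tau_U$. By (H0) and (G2), $\sigma_U\notin N$ a.s. By \eqref{eq:I} it follows that $T=\sigma_U$, and that $\rho=\Lambda_T$ when $T<\infty$. In this case we put $\rho_t=\Lambda_t$.

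In both cases $F=F_T$ on $\{T<\infty\}$, where $F_t$ is the functional $F$ evaluated at $\rho_t$ and the frozen path. For fixed $\xi$, the process $F_t$ is admissible.

\emph{Step 2) The remaining exponential variables are fresh.} Fix $\omega$. Put $\xi'_s=\xi_s$ for $s\in J\cap(T,\infty)$, and $\xi'_T=\xi_T-(\rho-\Lambda_T)/a(X_T)$ if $T\in J$. We claim that, given $(T,F_T)$, the variables $\xi'_s$, $s\in J\cap[T,\infty)$, are independent standard exponentials.

For $\rho=\tau_U$ this is clear, since $T$ does not depend on $\xi$. In the other case, for each of the countably many $t\in J$,
\[
\{T=t\}=\{0\le\rho_t-\Lambda_t<a(X_t)\xi_t\}\quad\text{a.s.}
\]
Here $\rho_t$, $\Lambda_t$ and $F_t$ depend only on $(\xi_s)_{s<t}$, so lack of memory proves the claim on $\{T\in J\}$. Next take any $s_1<\dots<s_k$ in $J$. By the description of $D$, the event $\{T<s_1\}$ and the value of $(T,F_T)$ on it are a.s.\ functions of $(\xi_s)_{s<s_1}$. They are therefore independent of $\xi_{s_1},\ldots,\xi_{s_k}$. This proves the claim on $\{T\notin J\}$.

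\emph{Step 3) Conclusion.} By Step 1, a.s.\ on $\{T<\infty\}$ we have $\theta_T\omega\in\Omega_0$, and \eqref{eq:add} holds for $A$. As $T\in M$, the sets $M$ and $J$ of the path $\theta_T\omega$ are the translates of $M\cap[T,\infty)$ and $J\cap[T,\infty)$. So the clock built from $\theta_T\omega$ and $\xi'$ equals $\Lambda_{T+u}-\rho$ at each $u>0$. The pair built from this clock is $(Y_{\rho+\cdot},S_{\rho+\cdot}-S_\rho)$.

Let $\hat\Phi(\omega)$ be the average of $\Phi(Y,S)$ over $\xi$. By Step 2, the left side of \eqref{eq:MAP} equals $\EE_x[F_T\,\hat\Phi\circ\theta_T;T<\infty]$. Fixing $\xi$ and using Step 1, this is $\EE_x[F_T\,\bE_{X_T}[\hat\Phi];T<\infty]$, which is the right side.\\

ii) On $\{\zeta<\infty\}$ we have $A_\infty<\infty$. We also have $\sum_{t\in J}a(X_t)<\infty$ a.s., since a sum of independent exponential variables diverges a.s.\ when the sum of the means does. By the definition of $A$, and by \eqref{eq:sum} for $D=J$,
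\[
\bE_x\int\one_{\{A_t\le n\}}\,\kappa'(dt)\le n,\qquad\bE_x\sum_{t\in J}\one_{\{\sum_{s\in J,s<t}a(X_s)\le n\}}\,b_t\le n+2.
\]
Together with (P4), this shows that $\operatorname{Leb}(M)+\sum_{t\in M}(1-e^{-(d_t-t)})<\infty$ a.s.\ on $\{\zeta<\infty\}$. But $\operatorname{Leb}(M)+\sum_{t\in M}(d_t-t)=\infty$. So $d_t=\infty$ for some $t$, that is, $X$ is eventually constant.
\end{proof}

\begin{remark}
Suppose that the paths are a.s.\ continuous and not eventually constant, and use the second gauge. Then $a=0$ and no randomisation occurs. We obtain $X_t=Y_{A_t}$, where $A$ is a continuous functional of $X$, and $Y$ is continuous, strong Markov and has no interval of constancy. We do not claim that this $Y$ has infinite life time.
\end{remark}

We turn to the strict form of the question. Two paths have the \emph{same succession of states} if there is an increasing bijection between their sets of arrival times which preserves the position. A family $(\mathbf Q_x)$ of laws on $W$ has the same succession of states as $X$ if, for each $x$, this holds a.s.\ under some coupling of $\bP_x$ and $\mathbf Q_x$.

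\begin{corollary}\label{cor:levy}
Assume (H0). The following are equivalent:
\begin{enumerate}[(i)]
\item some time-homogeneous Markov process has the same succession of states as $X$;
\item some process which is strong Markov in its natural filtration has the same succession of states as $X$;
\item condition (H1) holds.
\end{enumerate}
If the paths are a.s.\ not eventually constant, the process in (ii) can be chosen with infinite life time. If they are also continuous, then (H1) always holds.
\end{corollary}
\begin{proof}
Under (H1), $N=\emptyset$ a.s., by (G2). So (iii) implies (ii) by Lemma \ref{lem:path}-(ii) and Theorem \ref{thm:main}, and the first gauge gives the claim on the life time. Clearly (ii) implies (i).

Assume (i). Let $W_*$ be the set of $w$ for which $M(w)\setminus\{0\}$ is empty or has a least element. By \eqref{eq:star}, $\mathbf Q_y[W_*]=\bP_y[\Omega_*]$ for all $y$. Let $(\omega,w)$ be a coupled pair, and suppose that $\theta_t\omega\in\Omega_*$. Then $g_t$ is the last point of $M$ or has an immediate successor, and the same is true of the corresponding point of $M(w)$. Hence there is a rational $q$ with $w(q)=X_t$ and $\theta_qw\in W_*$. By the Markov property at $q$, a.s.\ $\mathbf Q_{w(q)}[W_*]>0$ on this event. This is (H1).

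For continuous paths which are not eventually constant, (H1) is vacuous.
\end{proof}

\begin{theorem}\label{thm:right}
Assume (H0) and (H2'), and use the second gauge. Then $Y$ has the Markov property at every stopping time of $(\mathcal W_{r+})$, so it is a Borel right process.
\end{theorem}
\begin{proof}
\emph{Step 1)} We show that $p=\bP_y[\Omega_*]$ is $0$ or $1$. Let $\nu=\bP_y[X_R\in\cdot\,;\Omega_*,R<\infty]$, and let $B_n$ be the open ball of radius $1/n$ about $y$. On $\Omega_*$ we have $\sigma_{B_n}=R$ for large $n$. Off $\Omega_*$ we have $\sigma_{B_n}\downarrow R$ and $X_R=y$. So, for bounded continuous $f$,
\[
\pi_{B_n}h(y)\to\nu(h)+(1-p)h(y)
\]
for $h=f$ and, by (H2'), for $h=\pi_{B_m}f$. In the second case the left side equals $h(y)$ for $n\ge m$, by (H0). Thus $p\,\pi_{B_m}f(y)=\nu(\pi_{B_m}f)$. Letting $m\to\infty$ gives $p(1-p)f(y)=(1-p)\nu(f)$. As $\nu(\{y\})=0$, we get $p(1-p)=0$.

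By \eqref{eq:sum}, a.s.\ $\theta_t\omega\in\Omega_*$ for all $t\in J$. By (b) in the proof of Lemma \ref{lem:path}, $I_t=[\Lambda_t,\Lambda_{t+})$ for these $t$. So, for $r<\zeta$, the path $Y$ is constant on a right neighbourhood of $r$ if and only if $a(Y_r)>0$.

\emph{Step 2)} Let $\rho$ be a stopping time of $(\mathcal W_{r+})$. Let $F$ be bounded, $\mathcal W_{\rho+}$-measurable and zero off $\{\rho<\zeta\}$. Let $\Phi(w)=\prod_{i\le k}f_i(w(r_i))$ with bounded continuous $f_i$, and put $\varphi(y)=\EE_y[\Phi(Y)]$. We must prove
\begin{equation}\label{eq:right}
\EE_x[F\,\Phi(\theta_\rho Y)]=\EE_x[F\,\varphi(Y_\rho)].
\end{equation}
For $\epsilon>0$, the time $\rho+\epsilon$ is a stopping time of $(\mathcal W_r)$, and $F$ is a functional of $Y$ stopped at this time. On $\{a(Y_\rho)>0\}$ we have $Y_{\rho+\epsilon}=Y_\rho$ for small $\epsilon$, so there \eqref{eq:right} follows from \eqref{eq:MAP} as $\epsilon\downarrow0$.

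\emph{Step 3)} Let $U$ be open, suppose that $F=0$ off $\{Y_\rho\in U\}$, and put $\rho_U=\rho+\tau_U\circ\theta_\rho$. On $\{Y_\rho\in U\}$, this is also the first exit time after $\rho+\epsilon$ for small $\epsilon$. Recall that $S_{\tau_U}=\sigma_U$, so $\pi_U$ is the exit kernel of $Y$ as well. Use \eqref{eq:MAP} at $\rho+\epsilon$ and at $\tau_U$. For bounded measurable $\Psi$, with $\psi(y)=\EE_y[\Psi(Y)]$, we get
\[
\EE_x[F\,\Psi(\theta_{\rho_U}Y);\rho_U<\zeta]=\lim_{\epsilon\downarrow0}\EE_x[F\,\pi_U\psi(Y_{\rho+\epsilon});\rho+\epsilon<\zeta].
\]
Take $\Psi(w)=f(w(0))$ with $f$ bounded and continuous. By (H2') and the proof of Lemma \ref{lem:path}-(i), the limit is $\EE_x[F\,\pi_Uf(Y_\rho)]$. So $\EE_x[Ff(Y_{\rho_U});\rho_U<\zeta]=\EE_x[F\,\pi_Uf(Y_\rho)]$, and this extends to bounded Borel $f$. The choices $\Psi=\Phi$ and $\Psi(w)=\varphi(w(0))$ have the same $\psi$. Hence
\[
\EE_x[F\,\Phi(\theta_{\rho_U}Y);\rho_U<\zeta]=\EE_x[F\,\pi_U\varphi(Y_\rho)]=\EE_x\big[F\,\EE_{Y_\rho}[\Phi(\theta_{\tau_U}Y);\tau_U<\zeta]\big].
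\]
Apply this with $U=U_{k,i}$ on the event $\{Y_\rho\in E_{k,i},\ a(Y_\rho)=0\}$, sum over $i$, and let $k\to\infty$. By Step 1, $\rho_U\to\rho$ on the left and $\tau_U\to0$ on the right. Right-continuity gives \eqref{eq:right} on $\{a(Y_\rho)=0\}$.
\end{proof}

\begin{example}\label{ex:sharp}
These examples show why the natural filtration, the killing and the left limit appear in our results.
\begin{enumerate}[(i)]
\item Let $E=\mathbb R\times[0,\infty)$. From a point of the axis, move right at unit speed for an exponential time, and then move upwards for ever. From any other point, move upwards. An open set is left either on the axis, at a deterministic time, or off the axis. So (H0) holds. The paths are continuous and never rest, so $X$ is strong Markov in its natural filtration. No right process has the same succession of states, since its Markov property would fail at the hitting time of the open half-plane.

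\item Brownian motion stopped at an independent exponential time satisfies (H0) but not (H1). The set $N$ consists of the time at which it stops. The process $Y$ is killed, and the final position of $X$ is $Y_{\zeta-}$.

\item Let $B$ be a Brownian motion and $S$ an independent stable subordinator. Put $Y=B_S$ and define $X$ by \eqref{eq:SR}. This is the coupled CTRW limit studied in \cite{ASTT}, in its c\`adl\`ag version. Let $\tau$ be the first time $r$ at which $Y_r$ or $Y_{r-}$ is outside $U$. The set $\{0<r\le\tau:Y_{r-}\notin U\}$ is predictable and has at most one point. By the compensation formula it a.s.\ contains no jump time of $S$. Hence $\sigma_U=S_\tau$, and (H0) follows from the strong Markov property of the L\'evy process $(Y,S)$. Each jump of $S$ produces an interval of constancy of $X$ which ends in a jump, whereas $\bP_y[\Omega_*]=0$ for all $y$. So (H1) fails, and no time-homogeneous Markov process has the same succession of states as $X$.
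\end{enumerate}
\end{example}

\section{The age process}\label{sec:age}
In this section we use the first gauge, and $V_t=t-g_t$ denotes the \emph{age}. The next lemma is an exit formula in the sense of \cite{Mai75}. Its proof adapts the differentiation argument behind Motoo's theorem \cite[Section 66]{Sha}, with Theorem \ref{thm:reg} in place of the strong Markov property.

\begin{lemma}\label{lem:exit}
Assume (H0), and put $\bar A(dt)=dA_t+\sum_{s\in J}\delta_s(dt)$. There is a Borel kernel $\bn$ from $E$ to $\{R>0\}$, with $\bn_y(1-e^{-R})\le1$, such that for all $x$ and all Borel $\Psi\ge0$
\begin{equation}\label{eq:exit}
\bE_x\sum_{t\in M,\ d_t>t}\Psi(t,\omega^t,\theta_t\omega)=\bE_x\int\bar A(dt)\int\Psi(t,\omega^t,\omega')\,\bn_{X_t}(d\omega').
\end{equation}
\end{lemma}
\begin{proof}
For $r>0$ let $\alpha_r=\inf\{t:A_t\ge r\}$. This time is predictable, and it lies in $M^-\cup\{\infty\}$ by (P2). So it is regenerative by Theorem \ref{thm:reg}.

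For Borel $B\subset\Omega$, let $A^B$ be given by Lemma \ref{lem:A} for $\eta=\sum_{t\in M^-\setminus J}b_t\one_B(\theta_t\omega)\delta_t$. Put
\[
\Xi^B=\limsup_{m\to\infty}\big(1\wedge mA^B_{\alpha_{1/m}}\big),\qquad\ell(y,B)=\bE_y[\Xi^B].
\]
Fix $x$. Since $\eta\le\kappa'$, we have $dA^B=k\,dA$ with $k$ predictable and $0\le k\le1$. Hence $A^B_{\alpha_r}=\int_0^rk_{\alpha_v}\,dv$ for $r<A_\infty$. By Lebesgue differentiation, Fubini's theorem and \eqref{eq:add}, for almost every $r$,
\[
k_{\alpha_r}=\Xi^B\circ\theta_{\alpha_r}\quad\text{a.s.\ on }\{\alpha_r<\infty\}.
\]
The left side is a function of $(\alpha_r,\omega^{\alpha_r})$, by (F1). Conditioning on this pair gives $k_{\alpha_r}=\ell(X_{\alpha_r},B)$. Therefore $dA^B_t=\ell(X_t,B)\,dA_t$ a.s.

Identify $\Omega$ with a Borel subset of $[0,1]$. The map $q\mapsto\ell(y,\Omega\cap(-\infty,q])$ is non-decreasing on $\mathbb Q$. Its right-continuous regularisation is the distribution function of a sub-probability measure $\tilde\bn_y$ on $[0,1]$, which is Borel in $y$. Let $G\ge0$ be bounded, predictable and zero for large $t$. The finite measures
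\[
B\mapsto\bE_x\sum_{t\in M^-\setminus J}G_t\,b_t\one_B(\theta_t\omega)\qquad\text{and}\qquad B\mapsto\bE_x\int G_t\,\tilde\bn_{X_t}(B)\,dA_t
\]
have the same distribution function, so they agree. We may replace $G(t,\omega^{t-})$ by $G(t,\omega^t)$ on both sides, by (P4) and the continuity of $A$. By (P4) we may also replace $M^-\setminus J$ by $M\setminus J$.

If $a(y)=0$, let $\bn_y$ be $b^{-1}\tilde\bn_y$ restricted to $\{R>0\}$. If $a(y)>0$, let $\bn_y=\bP_y[\,\cdot\,;R>0]$. The measure $dA$ is carried by $M\setminus J$, since $J$ is countable. So the identity above gives the part of \eqref{eq:exit} outside $J$, and \eqref{eq:sum} gives the part in $J$, for $\Psi$ of product form. Both sides are finite for $\Psi=e^{-t}b(\omega')$, and a monotone class argument completes the proof.
\end{proof}

\begin{theorem}\label{thm:age}
Assume (H0). There is a Borel probability kernel $q$ from $E\times[0,\infty)$ to $\Omega$ such that, for all $x\in E$ and $u\ge0$,
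\[
\bP_x[\theta_u\omega\in\,\cdot\ |\ \mathcal F^0_u]=q(X_u,V_u;\,\cdot\,).
\]
Consequently $(X,V)$ is a time-homogeneous Markov process, with the same transition kernels under every $\bP_x$.
\end{theorem}
\begin{proof}
Let $C_v$ be the set of paths which are constant on $[0,v]$. For $v>0$ we have $\bn_y(C_v)\le(1-e^{-v})^{-1}$. If $v>0$ and $\bn_y(C_v)>0$, let $q(y,v;\cdot)$ be the law of $\theta_v$ under $\bn_y(\,\cdot\,|C_v)$. Otherwise let $q(y,v;\cdot)=\bP_y$.

On $\{V_u=0\}=\{u\in M\}$ the claim is Corollary \ref{cor:nat}. On $\{V_u>0\}$, the time $g_u$ is the unique $t\in M\cap[0,u)$ with $\theta_t\omega\in C_{u-t}$, and for this $t$ we have $\omega^u=\omega^t$. If $V_u=0$ there is no such $t$. So for Borel $G,Z\ge0$, two applications of \eqref{eq:exit} give
\begin{align*}
\bE_x[G(\omega^u)\,Z\circ\theta_u;V_u>0]&=\bE_x\int_{[0,u)}G(\omega^t)\,\bn_{X_t}(C_{u-t})\,q(X_t,u-t;Z)\,\bar A(dt)\\
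&=\bE_x[G(\omega^u)\,q(X_u,V_u;Z);V_u>0].
\end{align*}
Finally, $V_{u+s}$ equals $V_u+s$ if $\theta_u\omega\in C_s$, and equals $V_s\circ\theta_u$ otherwise. So $(X_{u+s},V_{u+s})$ is a function of $s$, $V_u$ and $\theta_u\omega$, and the last assertion follows.
\end{proof}

\end{document}
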